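\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{An $O(n\log^3 n)$-Move Algorithm for\\ Online Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a topological order of an $n$-vertex directed acyclic graph can
be kept in an explicit list, under any sequence of edge insertions, with
$O(n\log^3 n)$ vertex moves in expectation. The algorithm is randomized and
runs in polynomial time. Earlier algorithms guarantee $\tilde O(n^{3/2})$
moves, or $\tilde O(n^{4/3})$ on sparse graphs. We also prove that every
algorithm needs $\Omega(n\log^2 n)$ moves, which improves the
$\Omega(n\log n)$ bound of Ramalingam and Reps. The optimal number of moves
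is thus determined up to a factor of $\log n$.
\end{abstract}

\section{Introduction}
In online topological ordering, the edges of a directed acyclic graph (DAG)
$G=(V,E)$ on $n$ vertices arrive one by one. After each of the $m$ insertions
we must hold a list of the vertices in which every edge points forward. The
list is changed by \emph{moves}: a move takes one vertex out and puts it back
anywhere. Equivalently, the vertices carry explicit labels from a dense
linear order, and a move changes one label. The total number of moves, also
called the recourse, is a lower bound on the runtime of any algorithm that
keeps the order explicitly. It is also the number of changes that a user of
the order has to absorb.

How many moves are needed? For algorithms that repair the order locally the
answer is $\Theta(n\sqrt m)$ when $m\ge n$. For general algorithms the known
bounds were a polynomial factor apart. In this paper we reduce the gap to one
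logarithm.\footnote{Logarithms are to base 2, and $\tilde O$ hides
polylogarithmic factors. Expectations are over the random choices of the
algorithm, for an insertion sequence that is fixed in advance and unknown to
the algorithm.}
\begin{itemize}
\item We give a polynomial-time algorithm that makes $O(n\log^3n)$ moves in
expectation, whatever the value of $m$. Every single vertex is moved
$O(\log^4 n)$ times in expectation (Theorem~\ref{main}).
\item We show that fewer than $n$ insertions can force any algorithm,
randomized or not, to make $\Omega(n\log^2n)$ moves (Theorem~\ref{lower}).
\end{itemize}

\subsection{Related Work}
Early algorithms are due to Alpern et al.~\cite{Alpern}, Marchetti-Spaccamela
et al.~\cite{MNR}, and Katriel and Bodlaender~\cite{KB}. For dense graphs,
Ajwani et al.~\cite{AFM} obtained $O(n^{2.75})$ total time. Liu and
Chao~\cite{LC}, whose paper is our starting point, lowered this to
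$\tilde O(n^{2.5})$. Haeupler et al.~\cite{HKMST} achieved $O(m^{3/2})$ and
$O(n^{2.5})$, and Bender et al.~\cite{BFGT} achieved $O(n^2\log n)$. With
randomization, Bernstein and Chechik~\cite{BC} reached $\tilde O(m\sqrt n)$,
and Bhattacharya and Kulkarni~\cite{BK} reached $\tilde O(m^{4/3})$. Chen et
al.~\cite{CKLMP} detect the first cycle in $m^{1+o(1)}$ time, but their
algorithm does not maintain an order.

An algorithm is \emph{local} if it moves only vertices lying between the
endpoints of a new backward edge. Haeupler et al.~\cite{HST,HKMST} proved
that local algorithms need $\Omega(n\sqrt m)$ moves for $m\ge n$, and that
$O(n\sqrt m)$ moves suffice. The algorithms of \cite{BC,BK} are not local.
Their analyses give $\tilde O(n^{3/2})$ moves for arbitrary $m$ and
$\tilde O(n^{4/3})$ moves for $m=O(n)$, and we know of no better bound in
either case. For unrestricted algorithms, both \cite{LC} and \cite{HKMST}
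point out that nothing is known beyond the $\Omega(n\log n)$ lower bound of
Ramalingam and Reps~\cite{RR}.

We use several known ideas. The closest work is that of Cohen et
al.~\cite{CFKR}, who build on~\cite{Cohen}. They label each vertex by a
sequence of randomly chosen ancestors and compare labels lexicographically.
Their bound is $O(n)$ expected label changes per vertex. We choose the
ancestors by a different rule. Paying for the $\ell_1$ movement of a solution
with the gain in a bounded potential is the principle of the interior point
methods in \cite{CKLPPS,BLS,CKLMP}, and entropy regularization has been used
for dynamic matching~\cite{JJST}. Sampling with shared exponential clocks
appears in~\cite{BNS}, and slowly increasing exponents are standard in
simulated annealing~\cite{BSVV}.

\section{Algorithm}
Assume $n\ge3$. Let $A(v)$ be the set of \emph{ancestors} of $v$, that is,
the vertices with a path to $v$, including $v$ itself. Let $\one_v$ be the
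probability distribution concentrated on $v$. We use the parameters
\[
K=10\lceil\log n\rceil,\qquad \delta=2^{-K},\qquad J=2K^2,\qquad
\theta_j=(1+1/K)^j\quad(1\le j\le J).
\]
They satisfy $\delta\le n^{-10}$, $\theta_1\le2$, $\theta_J\ge\delta^{-2}$,
and $2n^2JK\le1/\delta$. We call $j$ a \emph{level}. No attempt is made to
optimize constants. The algorithm is shown in Figure~\ref{algo}, and it has
three ingredients.

\medskip\noindent\textbf{Profile and heights.}
A \emph{profile} $q$ consists of probability distributions $q_{v,j}$ on $V$,
one for each $v\in V$ and $1\le j\le J$, where $q_{v,j}$ is supported in
$A(v)$. We write $\|q_v-q'_v\|=\sum_j\|q_{v,j}-q'_{v,j}\|_1$. Each vertex also
has a weight $w(v)$ and a counter $z(v)$. Define
\begin{align*}
h(x)&=\sum_{k=1}^K\min\{x,2^{-k}\},\\
b_q(u)&=\sum_{v,j}w(v)\,\theta_j\,\bigl(q_{v,j}(u)-\one_v(u)\bigr),\\
F(q)&=\sum_{v,j,u}w(v)\,h(q_{v,j}(u))-\sum_u|b_q(u)|.
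\end{align*}
The function $h$ is a concave, piecewise linear substitute for $x\log(1/x)$,
and $0\le h(x)\le Kx$. After an insertion we replace the old profile $\bar q$
by a profile $q$ that solves
\begin{equation}\label{lp}
\text{maximize}\quad F(q)-\sum_v w(v)\,\|q_v-\bar q_v\|.
\end{equation}
We have $-|b|=\min_{-1\le y\le1}yb$. So by the minimax theorem there is a
function $y:V\to[-1,1]$ such that $q$ remains optimal when the term
$-\sum_u|b_q(u)|$ in \eqref{lp} is replaced by $\sum_uy(u)b_q(u)$. We compute
such a function and call $y(u)$ the \emph{height} of $u$.

\medskip\noindent\textbf{Offsets.}
For $1\le j\le J$ and $c,u\in V$ we keep an integer \emph{offset} $o_j(c,u)$
with
\begin{equation}\label{offset}
\bigl|o_j(c,u)-\theta_j\,(y(u)-y(c))\bigr|\le17 .
\end{equation}
An offset is left alone until \eqref{offset} fails. It is then \emph{reset}
to $\lfloor\theta_j(y(u)-y(c))\rfloor$.

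\medskip\noindent\textbf{Labels.}
At the start we draw independent exponential random variables $X_j(u)$ of
mean~1, for $0\le j\le J$ and $u\in V$. They are never redrawn. The
\emph{keys} of a vertex $v$ are
\[
\kappa_0(v)=\max_{u\in A(v)}\frac1{X_0(u)},\qquad
\kappa_j(v)=\max_{u\in A(v)}\frac{2^{\,o_j(c_{j-1}(v),\,u)}}{X_j(u)}
\quad(1\le j\le J),
\]
where the \emph{pivot} $c_j(v)$ is the ancestor that attains the maximum in
$\kappa_j(v)$. The last key $\kappa_{J+1}(v)$ is $0$ if $c_J(v)=v$, and
$|A(v)|$ otherwise. The \emph{label} of $v$ is
$(\kappa_0(v),\dots,\kappa_{J+1}(v))$. The list is sorted by increasing
lexicographic order of the labels, with ties broken by vertex index.

With probability 1, no ratio $X_j(u)/X_j(u')$ with $u\ne u'$ is an integer
power of 2, and we assume this throughout. Pivots are then unique, and
\emph{the value of $\kappa_j(v)$ determines $c_j(v)$}.

Initially the graph has no edges, $q_{v,j}=\one_v$, $w(v)=1$, and all
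counters, heights and offsets are~$0$.

\begin{figure}[ht]
\noindent\hrulefill
\begin{tabbing}
\hspace*{2em}\=\hspace*{1.5em}\=\kill
\textsc{Insert}$(e)$\\
\ 1\> add $e$ to the graph and update the sets $A(v)$\\
\ 2\> \textbf{for} each $v$ with $z(v)\ge2JK$\qquad (* double $v$ *)\\
\ 3\>\> $w(v):=2w(v)$;\quad $z(v):=0$;\quad
        $q_{v,j}:=(q_{v,j}+\one_v)/2$ for all $j$\\
\ 4\> $\bar q:=q$;\quad solve \eqref{lp} to get the new profile $q$ and heights $y$\\
\ 5\> $z(v):=z(v)+\|q_v-\bar q_v\|$ for all $v$\\
\ 6\> reset every offset that violates \eqref{offset}\\
\ 7\> recompute the labels and move the vertices whose labels have changed
\end{tabbing}
\vspace{-1em}\noindent\hrulefill
\caption{Processing one insertion.}\label{algo}
\end{figure}

\medskip\noindent\textbf{The idea behind the algorithm.}
Up to a constant factor, the pivot $c_j(v)$ has the distribution
\begin{equation}\label{gibbs}
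p_{v,j}(u)=\frac{2^{\theta_jy(u)}}{\sum_{u'\in A(v)}2^{\theta_jy(u')}}
\quad\text{for }u\in A(v),\qquad p_{v,j}(u)=0\quad\text{otherwise}.
\end{equation}
Suppose we knew the final order and used it to fix the heights. As $j$ grows,
the pivots of $v$ would advance from a uniformly random ancestor to $v$
itself. The denominator in \eqref{gibbs} would grow by a factor of at most
$n$ over all insertions, so each level would cause $O(\log n)$ expected
changes of the label of $v$.

The final order is not known, so the heights have to change. Program
\eqref{lp} finds heights for which $p$ stays within a constant factor of a
profile that moves very little. The heights themselves may still change a
great deal. For this reason a label depends on them only through the offsets
between consecutive pivots. We shall see that an offset that $v$ is likely to
use is reset only after the profile of $v$ has moved. The weights serve only
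to spread the moves evenly over the vertices.

\section{Data Structures}\label{data}
The sets $A(v)$, the profile, the offsets and the labels are stored in
arrays. Two operations need comment.
\begin{enumerate}
\item[a.] \emph{Solving \eqref{lp}.} With one auxiliary variable for each
minimum and each absolute value, \eqref{lp} is a linear program of size
$\tilde O(n^2)$. We compute optimal basic solutions of this program and its
dual by a deterministic polynomial-time method. The height $y(u)$ is the
difference of the dual variables of the two constraints that represent
$|b_q(u)|$. The constraint matrix has entries of $\tilde O(1)$ bits, and
$\bar q$ occurs only on the right-hand side. By Cramer's rule, one insertion
multiplies the common denominator of the profile by at most
$2^{\mathrm{poly}(n)}$. Since $m\le n^2$, all numbers keep polynomial length.
\item[b.] \emph{Comparing keys.} A key is stored as a pivot and an offset of
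$O(\log n)$ bits. Comparing two keys with different pivots means comparing
$\log(X_j(u)/X_j(u'))$ with an integer. This random variable has a bounded
unimodal density, so it lies within $\varepsilon$ of an integer with
probability $O(\varepsilon)$. We may therefore generate the digits of the
$X_j(u)$ on demand, using $O(\log n)$ digits of each in expectation.
\end{enumerate}
Thus an insertion takes expected polynomial time. Lines 1--6 do not use the
random variables. Hence \emph{the profile, heights and offsets are determined
by the insertion sequence alone}.

\section{Correctness}
\begin{theorem}\label{correct}
After each insertion the list is a topological order.
\end{theorem}
\begin{proof}
Vertices whose labels do not change keep their relative order, so the moves
in line~7 suffice to keep the list sorted. Let $(u,v)$ be an edge. Then
$A(u)\subsetneq A(v)$. We show that $u$ has a smaller label than $v$.

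Clearly $\kappa_0(u)\le\kappa_0(v)$. Suppose the labels agree on keys
$0,\dots,j-1$, where $1\le j\le J$. Then $c_{j-1}(u)=c_{j-1}(v)$. So
$\kappa_j(u)$ and $\kappa_j(v)$ are maxima of the same function over $A(u)$
and $A(v)$, and $\kappa_j(u)\le\kappa_j(v)$. Finally, suppose the labels
agree on keys $0,\dots,J$. Then $c_J(v)=c_J(u)\in A(u)$, so $c_J(v)\ne v$.
This gives $\kappa_{J+1}(v)=|A(v)|>|A(u)|\ge\kappa_{J+1}(u)$.
\end{proof}

\section{Number of Moves}
Fix the insertion sequence. A superscript $t$ denotes the value at
\emph{time} $t$, which is the end of the $t$-th insertion. Time $0$ is the
initial state. Statements without superscripts hold at every time $t\ge0$.
Define
\[
Q_{v,j}(u)=\max\{q_{v,j}(u),\delta\},\qquad
\mu_j(v)=\sum_{t=1}^m\|q^t_{v,j}-q^{t-1}_{v,j}\|_1,\qquad
\mu(v)=\sum_{j=1}^J\mu_j(v).
\]
We first bound $\mu(v)$. We then show that $v$ is moved $O(\mu(v)+\log n)$
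times in expectation.

\subsection{Properties}
\begin{lemma}\label{movement}
We have $\sum_v\mu(v)=O(n\log^3n)$, and $\mu(v)=O(\log^4n)$ for every $v$.
Moreover, $\sum_u|b_q(u)|\le2nJK$.
\end{lemma}
\begin{proof}
Let $W=\sum_vw(v)$. Let $M$ be the sum of $\sum_vw(v)\|q_v-\bar q_v\|$ over
all executions of line~4 so far. We claim that $F(q)\ge M$ always holds.
Initially $b_q=0$, so $F(q)\ge0=M$. Doubling $v$ preserves
$w(v)(q_{v,j}-\one_v)$, and hence $b_q$. It does not decrease the first sum
in $F$, because $2h((x+x')/2)\ge h(x)+h(x')\ge h(x)$. In line~4 the old
profile $\bar q$ is feasible, because ancestor sets only grow. So $F$
increases by at least as much as $M$ does, which proves the claim. Using
$h(x)\le Kx$, we obtain
\begin{equation}\label{potential}
M+\sum_u|b_q(u)|\le WJK .
\end{equation}

Doubling $v$ increases $W$ by the old weight $w(v)$. Since its counter was
last set to zero, $v$ has contributed at least $2JK\,w(v)$ to $M$. Therefore
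$W-n\le M/(2JK)\le W/2$, that is, $W\le2n$. By \eqref{potential}, both $M$
and $\sum_u|b_q(u)|$ are at most $2nJK$. It also follows that there are at
most $n$ doublings in all, and at most $\log(2n)$ of any one vertex.

A doubling moves $q_v$ by at most $J$, and all weights are at least 1. Hence
$\sum_v\mu(v)\le M+nJ=O(nJK)$. One execution of line~5 adds at most $2J$ to
$z(v)$, so $z(v)$ never exceeds $2JK+2J$. Hence
$\mu(v)\le(\log(2n)+1)(2JK+3J)$. Since $JK=O(\log^3n)$, the lemma follows.
\end{proof}

The next lemma ties the distributions \eqref{gibbs} to the profile, entry by
entry.

\begin{lemma}\label{track}
For all $v,u\in V$ and $1\le j\le J$,
\[
q_{v,j}(u)/16\ \le\ p_{v,j}(u)\ \le\ 8\,Q_{v,j}(u).
\]
\end{lemma}
\begin{proof}
This is trivial at time $0$ and for $u\notin A(v)$. Fix a later time, fix $v$
and $j$, and drop these subscripts. Once $-\sum_u|b_q(u)|$ is replaced by
$\sum_uy(u)b_q(u)$, program \eqref{lp} splits into independent programs, one
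for each vertex and level. By the choice of $y$, the distribution $q$
maximizes
\[
\sum_{u\in A(v)}\Bigl(h(q(u))+\theta_jy(u)q(u)-|q(u)-\bar q(u)|\Bigr)
\]
among all distributions on $A(v)$. The one-sided derivatives of $h$ satisfy
\begin{align*}
h'_+(x)&=|\{1\le k\le K:2^{-k}>x\}|\ \ge\ -\log\max\{x,\delta\}-1,\\
h'_-(x)&=|\{1\le k\le K:2^{-k}\ge x\}|\ \le\ -\log\max\{x,\delta\}.
\end{align*}
Let $u,u'\in A(v)$ be distinct, with $q(u)>0$. Shifting a little probability
from $u$ to $u'$ cannot increase the objective. Thus
\[
h'_+(q(u'))+\theta_jy(u')\le h'_-(q(u))+\theta_jy(u)+2,
\]
and so $\theta_jy(u')-\log Q(u')\le\theta_jy(u)-\log Q(u)+3$. In other words,
$p(u')/Q(u')\le8\,p(u)/Q(u)$.

Let $\rho=\max_{u'\in A(v)}p(u')/Q(u')$. We have shown that
$\rho\,q(u)/8\le p(u)\le\rho\,Q(u)$ for every $u\in A(v)$. Summing over $u$
gives $\rho/8\le1\le\rho(1+n\delta)\le2\rho$. Hence $1/2\le\rho\le8$, which
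proves both inequalities.
\end{proof}

\begin{lemma}\label{last}
For every $v$ we have $q_{v,J}(v)\ge1-\delta$.
\end{lemma}
\begin{proof}
Let $T:V\to[1..n]$ be any topological order of the current graph. Then
\[
-\sum_uT(u)\,b_q(u)=\sum_{v,j,u}w(v)\,\theta_j\,q_{v,j}(u)\,(T(v)-T(u)).
\]
If $q_{v,j}(u)>0$ and $u\ne v$, then $T(v)-T(u)\ge1$. So all terms on the
right are nonnegative, and their sum is at least $\theta_J(1-q_{v,J}(v))$ for
each $v$. By Lemma~\ref{movement}, the left side is at most
$2n^2JK\le1/\delta$. Now use $\theta_J\ge\delta^{-2}$.
\end{proof}

\begin{lemma}\label{pivots}
There is an absolute constant $C$ such that, for all $v,c,u\in V$ and
$1\le j\le J$,
\[
\Pr[c_j(v)=u]\le C\,Q_{v,j}(u),\qquad
\Pr[c_{j-1}(v)=c,\ c_j(v)=u]\le C\,Q_{v,j}(c)\,Q_{v,j}(u).
\]
\end{lemma}
\begin{proof}
Condition on $X_0,\dots,X_{j-1}$. This fixes $c=c_{j-1}(v)$. The offsets are
not random, so the variables $X_j(u)/2^{o_j(c,u)}$ are independent and
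exponential with rates $2^{o_j(c,u)}$. The pivot $c_j(v)$ is the ancestor
with the smallest of these variables. Hence, for $u\in A(v)$,
\begin{equation}\label{conditional}
\Pr[c_j(v)=u\mid X_0,\dots,X_{j-1}]
=\frac{2^{o_j(c,u)}}{\sum_{u'\in A(v)}2^{o_j(c,u')}}
\le2^{34}\,p_{v,j}(u)\le2^{37}\,Q_{v,j}(u),
\end{equation}
by \eqref{offset} and Lemma~\ref{track}. This bound does not depend on $c$,
so the first claim follows. For the second it remains to show that
$\Pr[c_{j-1}(v)=c]=O(Q_{v,j}(c))$ for $c\in A(v)$.

If $j=1$, this probability is $1/|A(v)|$. Since $|\theta_1y(u)|\le2$ for all
$u$, it is at most $16\,p_{v,1}(c)\le128\,Q_{v,1}(c)$.

If $j>1$, it is at most $2^{34}p_{v,j-1}(c)$, by \eqref{conditional} for
level $j-1$. Since $\theta_j=(1+1/K)\theta_{j-1}$,
\[
p_{v,j}(c)=\frac{p_{v,j-1}(c)^{1+1/K}}{\sum_up_{v,j-1}(u)^{1+1/K}}
\ge p_{v,j-1}(c)^{1+1/K}.
\]
The last expression is at least $p_{v,j-1}(c)/2$ whenever
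$p_{v,j-1}(c)\ge\delta=2^{-K}$. Therefore
$p_{v,j-1}(c)\le\max\{\delta,\,2p_{v,j}(c)\}\le16\,Q_{v,j}(c)$.
\end{proof}

By Lemma~\ref{pivots}, the label of $v$ uses the offset $o_j(c,u)$ with
probability $O(Q_{v,j}(c)Q_{v,j}(u))$. The following lemma, which is the key
to the analysis, sums these probabilities over all resets. Let $S^t_j$ be the
set of pairs $(c,u)$ for which $o_j(c,u)$ is reset during the $t$-th
insertion.

\begin{lemma}\label{resets}
For all $v\in V$ and $1\le j\le J$,
\[
\sum_{t=1}^m\ \sum_{(c,u)\in S^t_j}
\Bigl(Q^{t-1}_{v,j}(c)\,Q^{t-1}_{v,j}(u)+Q^t_{v,j}(c)\,Q^t_{v,j}(u)\Bigr)
\le30\,\mu_j(v)+4\delta n^4 .
\]
\end{lemma}
\begin{proof}
Drop the subscripts $v$ and $j$. Fix a pair $(c,u)$ and consider the
rectangles $R^t=[0,Q^t(c)]\times[0,Q^t(u)]$. We write $|\cdot|$ for area and
$\sd$ for symmetric difference. Suppose $o_j(c,u)$ is reset at time $t$. Let
$s$ be the time of its previous reset, or $s=0$ if there is none. We claim
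that
\begin{equation}\label{area}
|R^t|\le2\,|R^s\sd R^t|+2\delta .
\end{equation}
We may assume $|R^t|>2\delta$, so that $Q^t(c)$ and $Q^t(u)$ both exceed
$2\delta$. Consider the two ratios $Q^s(c)/Q^t(c)$ and $Q^s(u)/Q^t(u)$.

Case 1: one ratio is at most $1/2$. Then at least half of $R^t$ lies outside
$R^s$, and \eqref{area} holds.

Case 2: both ratios exceed $1/2$, and one is at least $2$. Then
$|R^s\setminus R^t|\ge|R^t|/2$, and \eqref{area} holds.

Case 3: both ratios lie strictly between $1/2$ and $2$. All four values of
$Q$ then exceed $\delta$, so they equal the corresponding values of $q$. In
particular, $c$ and $u$ are ancestors of $v$ at both times. By
Lemma~\ref{track}, at each of the two times the number
$2^{\theta_j(y(u)-y(c))}=p(u)/p(c)$ is within a factor $2^7$ of $q(u)/q(c)$.
The values of $q(u)/q(c)$ at the two times are within a factor $2^2$ of each
other. So $\theta_j(y(u)-y(c))$ differs by at most $7+2+7=16$ between times
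$s$ and $t$. The offset was accurate to within 1 at time $s$, so it still
satisfies \eqref{offset} for the heights $y^t$. It is therefore not reset at
time $t$, and this case cannot occur.

This proves \eqref{area}. Next, $|R^{t-1}|\le|R^t|+|R^{t-1}\sd R^t|$ and
$|R^s\sd R^t|\le\sum_{\tau=s+1}^t|R^{\tau-1}\sd R^\tau|$. Together with
\eqref{area} these give
\[
|R^{t-1}|+|R^t|\le5\sum_{\tau=s+1}^t|R^{\tau-1}\sd R^\tau|+4\delta .
\]
The intervals $(s,t]$ belonging to different resets of one offset are
disjoint. So the pair $(c,u)$ contributes at most
$5\sum_{\tau=1}^m|R^{\tau-1}\sd R^\tau|+4\delta m$ to the sum in the lemma.

Finally fix $\tau$, and put $d(x)=|q^\tau(x)-q^{\tau-1}(x)|$ and
$\hat Q(x)=\max\{Q^{\tau-1}(x),Q^\tau(x)\}$. Then
$|R^{\tau-1}\sd R^\tau|\le d(c)\hat Q(u)+\hat Q(c)d(u)$. Since
$\sum_x\hat Q(x)\le2+n\delta\le3$, these areas sum to at most
$6\|q^\tau-q^{\tau-1}\|_1$ over all pairs $(c,u)$. Summing over $\tau$ and
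using $m\le n^2$ completes the proof.
\end{proof}

\subsection{Move Analysis}
\begin{lemma}\label{changes}
The expected number of insertions that change the label of $v$ is
$O(\mu(v)+\log n)$.
\end{lemma}
\begin{proof}
We classify a change between times $t-1$ and $t$ by the first index $j$ at
which the two labels differ. Call the vertices of
$A^t(v)\setminus A^{t-1}(v)$ \emph{new}.

Case 1: $j=0$. Then $c^t_0(v)$ is new. This has probability
$1-|A^{t-1}(v)|/|A^t(v)|$, which is at most $\ln(|A^t(v)|/|A^{t-1}(v)|)$. The
sum over $t$ is at most $\ln n$.

Case 2: $1\le j\le J$. The key $\kappa_{j-1}(v)$ is unchanged, so the pivot
$c=c_{j-1}(v)$ is the same at both times. If $(c,c^{t-1}_j(v))\notin S^t_j$,
then the old maximum is still available at time $t$, and
$\kappa^t_j(v)\ge\kappa^{t-1}_j(v)$. If $(c,c^t_j(v))\notin S^t_j$ and
$c^t_j(v)$ is not new, then the new maximum was already available at time
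$t-1$, and $\kappa^t_j(v)\le\kappa^{t-1}_j(v)$. Since the two keys differ, at
least one of the following events occurs:
\[
\bigl(c^{t-1}_{j-1}(v),c^{t-1}_j(v)\bigr)\in S^t_j,\qquad
\bigl(c^t_{j-1}(v),c^t_j(v)\bigr)\in S^t_j,\qquad
c^t_j(v)\text{ is new}.
\]
The sets $S^t_j$ are not random. By Lemmas~\ref{pivots} and~\ref{resets}, the
probabilities of the first two events sum over $t$ to at most
$C(30\mu_j(v)+4\delta n^4)$. A new vertex $u$ has $q^{t-1}_{v,j}(u)=0$, so
$Q^t_{v,j}(u)\le|q^t_{v,j}(u)-q^{t-1}_{v,j}(u)|+\delta$. Each vertex is new
at most once. By Lemma~\ref{pivots}, the probabilities of the third event sum
to at most $C(\mu_j(v)+n\delta)$. Over all $j$, this case contributes
$O(\mu(v)+J\delta n^4)=O(\mu(v)+1)$.

Case 3: $j=J+1$. Then $c_J(v)\ne v$ at time $t-1$ or at time $t$. By
Lemma~\ref{last}, $Q_{v,J}(u)=\delta$ for all $u\ne v$. So by
Lemma~\ref{pivots} this has probability at most $2Cn\delta$. The sum over $t$
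is $O(1)$.
\end{proof}

\begin{theorem}\label{main}
There is a randomized algorithm for online topological ordering that takes
expected polynomial time and makes $O(n\log^3n)$ moves in expectation on
every insertion sequence. Each individual vertex is moved $O(\log^4n)$ times
in expectation.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{correct}, and the time bound was shown in
Section~\ref{data}. A vertex is moved only when its label changes, so both
bounds on the moves follow from Lemmas~\ref{movement} and~\ref{changes}.
\end{proof}

\section{Further Discussion}
\subsection{A Lower Bound}
We now show that Theorem~\ref{main} is within a factor $O(\log n)$ of the
best possible total. The adversary merges paths as in merge sort. It reveals
the outcome of each merge one bit at a time, and every bit forces a constant
fraction of the merged vertices to move.

\begin{theorem}\label{lower}
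For every online algorithm, deterministic or randomized, and every
sufficiently large $n$, there is a sequence of fewer than $n$ insertions on
which the algorithm makes $\Omega(n\log^2n)$ moves in expectation.
\end{theorem}
\begin{proof}
It suffices to give a random sequence, independent of the algorithm, with
this expected cost. Let $N$ be the largest power of 2 with $N\le\sqrt n$, and
let $g=\lfloor n/(2N)\rfloor$. First build $N$ disjoint paths of $g$ vertices
each, called \emph{blocks}. To \emph{link} a block $P$ to a block $P'$ is to
insert the edge from the last vertex of $P$ to the first vertex of $P'$,
unless it is already present. A \emph{chain} is a sequence of blocks, each
linked to the next. Form $N/4$ chains of four blocks. Then, for
$k=4,8,\dots,N/2$, pair up the chains of $k$ blocks and merge the pairs one
after another, as follows.

Let the two chains be $P_1,\dots,P_k$ and $P'_1,\dots,P'_k$. Choose $s$
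uniformly from $\{0,\dots,k/2-1\}$. The \emph{target order} is the
interleaving of the two chains in which $P_i$ precedes $P'_l$ exactly when
$i\le l+s$. Perform a binary search for $s$, in $\log(k/2)$ rounds. In each
round, let $r$ be the smallest value in the upper half of the remaining
range.
\begin{itemize}
\item If $s\ge r$, link $P_{l+r}$ to $P'_l$ for $l=1,\dots,k/2$.
\item If $s<r$, link $P'_l$ to $P_{l+r}$ for $l=1,\dots,k/2$.
\end{itemize}
After the last round, link consecutive blocks of the target order to obtain a
chain of $2k$ blocks. All edges among these blocks agree with the target
order, so the graph stays acyclic. The total number of edges is at most
$gN+O(N\log^2N)$, which is less than $n$ for large $n$.

Consider one round. Pair the $i$-th vertex of $P_{l+r}$ with the $i$-th
vertex of $P'_l$, for $1\le i\le g$ and $1\le l\le k/2$. These $gk/2$ pairs
are disjoint. The round forces all of them into one orientation if $s\ge r$,
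and into the opposite orientation if $s<r$. The two outcomes are equally
likely, given the earlier insertions and the list at the start of the round.
So $gk/4$ pairs must be reversed in expectation, and reversing a pair takes a
move of one of its two vertices.

For each $k$ there are $N/(2k)$ merges. The expected number of moves is thus
at least
\[
\sum_{k=4,8,\dots,N/2}\frac N{2k}\cdot\frac{gk}4\cdot\log\frac k2
=\frac{gN}8\sum_{i=1}^{\log N-2}i=\Omega(n\log^2n).\qedhere
\]
\end{proof}

Reversing a pair also requires a change of one of its two labels, whatever
ordered set the labels come from. So $\Omega(n\log^2n)$ is a lower bound on
the runtime of every algorithm that maintains explicit labels, which is the
setting of~\cite{RR}.

\subsection{Integer Labels and Strong Components}
Willard~\cite{Willard} showed that a list of at most $n$ items can be kept in
order in an array of $O(n)$ cells, with $O(\log^2n)$ relocations per
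insertion or deletion. A move is one deletion and one insertion, so
Theorem~\ref{main} gives the following.

\begin{corollary}
An injective numbering $T:V\to[1..O(n)]$ with $T(u)<T(v)$ for every edge
$(u,v)$ can be maintained with $O(n\log^5n)$ changes of values of $T$ in
expectation.
\end{corollary}

The assumption that the graph is acyclic can also be dropped.

\begin{corollary}
For an arbitrary directed graph under edge insertions, a list in which every
strong component is contiguous and the components are in topological order
can be maintained within the bounds of Theorem~\ref{main}.
\end{corollary}
\begin{proof}
Index the vertices by $1,\dots,n$ and change only the last key. Let
$\kappa_{J+1}(v)$ be $0$ if $c_J(v)$ lies in the component of $v$. Otherwise
let it be $n|A(v)|$ plus the smallest index in that component. Vertices of
one component have the same ancestors, and so the same label. Conversely, a
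label identifies the component: through $c_J$ if the last key is $0$, and
through the last key otherwise. The proof of Theorem~\ref{correct} applies to
every edge between two components.

In the proof of Lemma~\ref{last}, let $T$ number the components in
topological order. This shows that $q_{v,J}$ has mass at most $\delta$
outside the component of $v$, which is what Case~3 of Lemma~\ref{changes} now
needs. No other step uses acyclicity.
\end{proof}

\section{Concluding Remarks}
The optimal expected number of moves for online topological ordering lies
between $\Omega(n\log^2n)$ and $O(n\log^3n)$. The polynomial cost per vertex
that local algorithms must pay is therefore not inherent in keeping the order
explicit. By the bound for single vertices, even scanning all edges of every
moved vertex would take only $O(m\log^4n)$ expected time.

Our algorithm solves a linear program after each insertion, so it does not
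improve the known runtimes. We do not know whether comparable moves can be
found in $\tilde O(m)$ total time. We also leave open whether the last factor
of $\log n$ can be removed, whether $\tilde O(n)$ moves are possible
deterministically, and whether $\tilde O(n)$ changes suffice when the
numbering must be a bijection onto $[1..n]$.

\begin{thebibliography}{99}
\small
\bibitem{AFM} D. Ajwani, T. Friedrich, and U. Meyer. An $O(n^{2.75})$
algorithm for online topological ordering. arXiv:cs/0602073, 2006.
\bibitem{Alpern} B. Alpern, R. Hoover, B. K. Rosen, P. F. Sweeney, and
F. K. Zadeck. Incremental evaluation of computational circuits. \emph{SODA},
1990.
\bibitem{BFGT} M. A. Bender, J. T. Fineman, S. Gilbert, and R. E. Tarjan. A
new approach to incremental cycle detection and related problems. \emph{ACM
Trans. Algorithms} 12(2), 2016.
\bibitem{BC} A. Bernstein and S. Chechik. Incremental topological sort and
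cycle detection in $\tilde O(m\sqrt n)$ expected total time. \emph{SODA},
2018.
\bibitem{BSVV} I. Bez\'akov\'a, D. \v{S}tefankovi\v{c}, V. V. Vazirani, and
E. Vigoda. Accelerating simulated annealing for the permanent and
combinatorial counting problems. \emph{SIAM J. Comput.} 37(5), 2008.
\bibitem{BK} S. Bhattacharya and J. Kulkarni. An improved algorithm for
incremental cycle detection and topological ordering in sparse graphs.
\emph{SODA}, 2020. arXiv:1810.03491.
\bibitem{BLS} J. van den Brand, Y. P. Liu, and A. Sidford. Dynamic maxflow
via dynamic interior point methods. \emph{STOC}, 2023.
\bibitem{BNS} N. Buchbinder, J. Naor, and R. Schwartz. Simplex partitioning
via exponential clocks and the multiway cut problem. \emph{STOC}, 2013.
\bibitem{CKLMP} L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, and M. Probst
Gutenberg. Almost-linear time algorithms for incremental graphs: cycle
detection, SCCs, $s$-$t$ shortest path, and minimum-cost flow. \emph{STOC},
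2024. arXiv:2311.18295.
\bibitem{CKLPPS} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg,
and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time.
\emph{FOCS}, 2022.
\bibitem{Cohen} E. Cohen. Size-estimation framework with applications to
transitive closure and reachability. \emph{J. Comput. Syst. Sci.} 55(3), 1997.
\bibitem{CFKR} E. Cohen, A. Fiat, H. Kaplan, and L. Roditty. A labeling
approach to incremental cycle detection. arXiv:1310.8381, 2013.
\bibitem{HKMST} B. Haeupler, T. Kavitha, R. Mathew, S. Sen, and R. E. Tarjan.
Incremental cycle detection, topological ordering, and strong component
maintenance. \emph{ACM Trans. Algorithms} 8(1), 2012.
\bibitem{HST} B. Haeupler, S. Sen, and R. E. Tarjan. Incremental topological
ordering and strong component maintenance. arXiv:0803.0792, 2008.
\bibitem{JJST} A. Jambulapati, Y. Jin, A. Sidford, and K. Tian. Regularized
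box-simplex games and dynamic decremental bipartite matching. \emph{ICALP},
2022.
\bibitem{KB} I. Katriel and H. L. Bodlaender. Online topological ordering.
\emph{ACM Trans. Algorithms} 2(3), 2006.
\bibitem{LC} H.-F. Liu and K.-M. Chao. An $\tilde O(n^{2.5})$-time algorithm
for online topological ordering. arXiv:0804.3860, 2008.
\bibitem{MNR} A. Marchetti-Spaccamela, U. Nanni, and H. Rohnert. Maintaining
a topological order under edge insertions. \emph{Inf. Process. Lett.} 59(1),
1996.
\bibitem{RR} G. Ramalingam and T. Reps. On competitive on-line algorithms for
the dynamic priority-ordering problem. \emph{Inf. Process. Lett.} 51(3), 1994.
\bibitem{Willard} D. E. Willard. A density control algorithm for doing
insertions and deletions in a sequentially ordered file in a good worst-case
time. \emph{Inf. Comput.} 97(2), 1992.
\end{thebibliography}

\end{document}
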